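\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand\R{{\mathbf{R}}}
\newcommand\C{{\mathbf{C}}}
\newcommand\Z{{\mathbf{Z}}}
\newcommand\T{{\mathbf{T}}}
\renewcommand\P{{\mathbf{P}}}
\newcommand\E{{\mathbf{E}}}
\newcommand\Var{{\operatorname{Var}}}
\newcommand\dist{{\operatorname{dist}}}
\newcommand\eps{\varepsilon}
\newcommand\Bg{{\mathbf g}}
\newcommand\CE{{\mathcal E}}
\newcommand\CZ{{\mathcal Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{condition}{Condition}

\begin{document}

\title[Nodal intersections via sign changes]{Random eigenfunctions on flat
tori: universality of nodal intersections via sign changes}
\author{Claude}
\date{Autonomous unpublished manuscript}

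\begin{abstract}
We give a short proof of the theorem of Chang, Nguyen, Nguyen and Vu that the
moments of the number of intersections between a random toral eigenfunction
and an analytic curve are universal. The proof rests on Jensen's formula and
Lindeberg's method. In dimension two it covers all large eigenvalues, and it
needs no regularity of the law of the coefficients. We also show that a power
saving in the error term requires more than two moments.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\T^d=\R^d/\Z^d$ with $d\ge2$. The positive eigenvalues of $-\Delta$ on
$\T^d$ are the numbers $\lambda^2=4\pi^2m$ for which
$$\CE_\lambda:=\{\mu\in\Z^d:\|\mu\|^2=m\}$$
is a nonempty set of nonzero vectors. The eigenspace is spanned by the
functions $e^{2\pi i\langle\mu,x\rangle}$, $\mu\in\CE_\lambda$, and has
dimension $N:=\#\CE_\lambda$.

Let $\gamma:[0,1]\to\T^d$ be a curve parametrized by arc length, and let $F(t)$
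be the value at $\gamma(t)$ of a real eigenfunction. This note concerns the
number of nodal intersections
$$\CZ:=\#\{t\in[0,1]:F(t)=0\}.$$
We set $\CZ=0$ when $F\equiv0$. This convention plays no role for coefficient
laws that have no atom at zero.

\subsection{Deterministic results} In dimension two, Bourgain and Rudnick found
an upper bound that holds for every eigenfunction.

\begin{theorem}[\cite{BR1,BR2}]\label{thm:BR}
If $\gamma$ is a real analytic curve in $\T^2$ whose curvature never vanishes,
then $\CZ\ll\lambda$ for all large $\lambda$.
\end{theorem}

The proof is brief, and we reproduce it in Section \ref{sec:verify}. There is
no such bound for $d\ge3$, where a fixed curve can lie in the nodal sets of
eigenfunctions of arbitrarily high energy \cite{RWY}.

\subsection{The gaussian model} Consider
\begin{equation}\label{eqn:F}
F(t)=\frac1{\sqrt N}\sum_{\mu\in\CE_\lambda}\eps_\mu
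e^{2\pi i\langle\mu,\gamma(t)\rangle},\qquad
\eps_\mu=\eps_{1,\mu}+i\eps_{2,\mu},\qquad \eps_{-\mu}=\bar\eps_\mu .
\end{equation}
Choose one $\mu$ from each pair $\pm\mu$, and list the resulting $N$ real
coefficients $\eps_{1,\mu},\eps_{2,\mu}$ as $\xi_1,\dots,\xi_N$. The subscript
$\Bg$ indicates that these are independent standard gaussians. That case was
studied by Rudnick and Wigman, and by Rudnick, Wigman and Yesha.

\begin{theorem}[\cite{RW,RWY}]\label{thm:gauss}
Let $\gamma$ be a fixed smooth curve whose curvature never vanishes.
\begin{enumerate}[(i)]
\item If $d=2$, then $\E_\Bg\CZ=\sqrt{2m}$ and $\Var_\Bg\CZ\ll m/N$.
\item If $d=3$, $m\not\equiv0,4,7\pmod 8$, and $\gamma$ is planar or has
nowhere vanishing torsion, then $\E_\Bg\CZ=\frac2{\sqrt3}\sqrt m$ and
$\Var_\Bg\CZ\ll m/N^c$ for some $c>0$.
\end{enumerate}
\end{theorem}

\subsection{General coefficients and the main results} The universality theorem
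of Chang, Nguyen, Nguyen and Vu \cite[Theorem 1.8]{CNNV} states that, for each
fixed $k$,
\begin{equation}\label{eqn:CNNV}
\E\CZ^k=\E_\Bg\CZ^k+O(\lambda^k/N^c).
\end{equation}
There $d=2$, the curve is as in Theorem \ref{thm:BR}, and $m$ runs over almost
all sums of two squares. The coefficients are iid with mean zero and variance
one, and either stay away from zero or have a bounded density near zero. A
companion result \cite[Theorem 1.11]{CNNV} treats coefficients with bounded
densities in every dimension. We prove both results by one argument, under the
following conditions.

\begin{condition}[The curve]\label{cond:curve}
For a fixed $A$ and some $\rho\in[1/\lambda,1]$, a lift of $\gamma$ to $\R^d$
extends holomorphically to $\{z\in\C:\dist(z,[0,1])\le\rho\}$, and
$\|\gamma'\|\le A$ on this set.
\end{condition}

A fixed real analytic curve satisfies this for large $\lambda$, with a constant
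$\rho$. The choice $\rho=1/\lambda$ allows the curve to vary with $\lambda$.

\begin{condition}[The coefficients]\label{cond:coef}
The variables $\xi_1,\dots,\xi_N$ are independent, with mean zero and variance
one.
\end{condition}

Our error terms are expressed through the Lindeberg quantity
$$\Lambda:=N^{-1/2}+\max_i\E\min\big(\xi_i^2,\,N^{-1/2}|\xi_i|^3\big).$$
If the $\xi_i$ are copies of a fixed variable, then $\Lambda\to0$ as
$N\to\infty$, by dominated convergence. If
\begin{equation}\label{eqn:moment}
\max_i\E|\xi_i|^{2+\eps}=O(1)\quad\text{for some fixed }0<\eps\le1,
\end{equation}
then $\Lambda\ll N^{-\eps/2}$.

\begin{theorem}[arbitrary distributions in $\T^2$]\label{thm:main}
Let $\gamma$ be a fixed real analytic curve in $\T^2$ whose curvature never
vanishes, and assume Condition \ref{cond:coef}. For every sufficiently large
$m$ that is a sum of two squares, and every fixed integer $k\ge1$,
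\begin{equation}\label{eqn:main}
\E\CZ^k=\E_\Bg\CZ^k+O\big(\lambda^k\Lambda^{1/50}\big).
\end{equation}
The implied constant depends only on $\gamma$ and $k$. In particular, under
\eqref{eqn:moment} the estimate \eqref{eqn:CNNV} holds with $c=\eps/100$, and
$$\E\CZ=\sqrt{2m}+O(\lambda/N^c),\qquad \Var\,\CZ\ll\lambda^2/N^c .$$
\end{theorem}

\begin{theorem}[bounded densities in $\T^d$]\label{thm:cont}
Let $d\ge2$, assume Conditions \ref{cond:curve} and \ref{cond:coef}, and
suppose that each $\xi_i$ has a density bounded by a fixed $K$. Then
\eqref{eqn:main} holds for every fixed $k$. Under \eqref{eqn:moment} this gives
\eqref{eqn:CNNV} with $c=\eps/100$. If moreover $\gamma$ and $m$ are as in
Theorem \ref{thm:gauss}(ii), then for some $c>0$
$$\E\CZ=\tfrac2{\sqrt3}\sqrt m+O(\lambda/N^c),\qquad
\Var\,\CZ\ll\lambda^2/N^c .$$
\end{theorem}

The hypothesis \eqref{eqn:moment} is not printed in the arXiv version of
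\cite{CNNV}, but it is assumed in the local universality theorem
\cite[Condition C1]{NV} on which that paper relies. It cannot be dropped from
\eqref{eqn:CNNV}, because of the following bound.

\begin{proposition}\label{prop:tail}
There is a circular arc in $\T^2$ with the following property. If the
coefficients are iid copies of a variable $\xi$ of mean zero and variance one,
then for all large $m$
$$\E\big(\CZ-\sqrt{2m}\big)^2\gg mN\,\P\big(|\xi|>20\sqrt N\big).$$
\end{proposition}

For example, take the density proportional to $(2+|x|)^{-3}\log^{-2}(2+|x|)$,
rescaled to have variance one. It is bounded, and it makes the right-hand side
$\gg m/\log^2N$. The cases $k=1,2$ of \eqref{eqn:CNNV}, with Theorem
\ref{thm:gauss}(i), would bound the left-hand side by $O(m/N^c)$ for some
$c>0$. Since $N\to\infty$ along almost all $m$, the estimate \eqref{eqn:CNNV}
is false for this law, although \eqref{eqn:main} still applies.

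\subsection{The method and earlier work} The main difficulty is that an
interval of length $1/\lambda$ may contain a great many zeros. In \cite{CNNV}
each such interval is treated separately. The number of zeros in it is bounded
by a power of $N$, using the spacing of lattice points, and this has to be
offset by a small ball estimate of strength $N^{-C}$ with $C$ large. That
estimate comes from inverse Littlewood--Offord theory, an effective
Nullstellensatz and the equidistribution of $\CE_\lambda$. Strong
anti-concentration or logarithmic moment bounds are likewise used for related
models in \cite{NV,AMPP}.

We need none of these, because we do not treat the intervals separately. We
place a fine grid on the curve and call a grid point good if $F$ is neither too
small at that point nor too large nearby. Between two neighbouring good points,
a sign change detects the zeros exactly. A run of $\ell$ bad cells may be very
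long, but it starts at a good point. Jensen's formula, centred at that point,
bounds the number of zeros in the run by $\ell$ times a logarithm. The total
error is therefore \emph{linear} in the number of bad points, and its
expectation is controlled by the central limit theorem at a single point.

Counting real zeros by sign changes goes back to Erd\H os and Offord \cite{EO}
and to Ibragimov and Maslova \cite{IM}; see Flasche \cite{Fl} for trigonometric
polynomials. Lindeberg's method is the standard tool in local universality for
roots \cite{TV,NV}. The closest precedent for our treatment of bad runs is in
the work of Nguyen and Zeitouni \cite{NgZ} and, for the present model, of
Nguyen \cite[Section 5]{Ng}. They use Jensen's formula and a merging of
intervals to show that an excess of zeros forces the function to be small on a
set of comparable length. Their aim is exponential concentration, and \cite{Ng}
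takes \eqref{eqn:CNNV} as an input. Our observation is that a simple form of
this principle proves \eqref{eqn:CNNV} itself.

Section \ref{sec:lemmas} states a general comparison theorem and two standard
lemmas. We prove the comparison theorem in Section \ref{sec:proof}, and deduce
Theorems \ref{thm:main} and \ref{thm:cont} in Section \ref{sec:verify}. Section
\ref{sec:tail}, which is not needed for these theorems, proves Proposition
\ref{prop:tail}.

\medskip
{\bf Notation.} Both $X\ll Y$ and $X=O(Y)$ mean $|X|\le CY$, where $C$ depends
only on quantities declared to be fixed. Norms of vectors are Euclidean, and
$\log_+=\max(\log,0)$. We fix a smooth function $\chi:\R\to[0,1]$ that equals
$1$ on $[-1,1]$ and vanishes outside $[-2,2]$.

\section{Supporting lemmas: a general comparison theorem}\label{sec:lemmas}

Assume Conditions \ref{cond:curve} and \ref{cond:coef}. We rescale
\eqref{eqn:F} by setting
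$$H(x):=\frac1{\sqrt2}F\Big(\frac x\lambda\Big)=\sum_{i=1}^N\xi_if_i(x),
\qquad x\in[0,\lambda].$$
Here the $f_i$ are the functions
$\sqrt{2/N}\cos(2\pi\langle\mu,\gamma(x/\lambda)\rangle)$ and
$-\sqrt{2/N}\sin(2\pi\langle\mu,\gamma(x/\lambda)\rangle)$. Put
$R:=\rho\lambda/2$, so that $R\ge1/2$. For $x\in[0,\lambda]$ and complex $z$
with $|z-x|\le2R$, the phases at $z$ and at $x$ differ by at most $A|z-x|$.
Hence
\begin{equation}\label{eqn:f}
\sum_if_i(x)^2=1,\qquad |f_i(z)|\le\sqrt{2/N}\,e^{A|z-x|}.
\end{equation}

Divide $[0,\lambda]$ into $\lceil6/\rho\rceil$ closed intervals of equal
length, called \emph{blocks}. There are $O(\lambda/R)$ blocks, and their length
lies between $1/7$ and $R/3$. For a fixed curve we take $\rho$ constant, so the
number of blocks is a constant. Let $\CZ(U)$ denote the number of zeros of $H$
in a set $U\subset[0,\lambda]$, again with the value $0$ if $H\equiv0$. The
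only information about zeros that we need in advance is their order of
magnitude.

\begin{assumption}\label{ass}
For each fixed $p\ge1$ we have $\E\CZ(J)^p\ll R^p$, uniformly over the blocks
$J$.
\end{assumption}

\begin{theorem}\label{thm:compare}
Suppose that Assumption \ref{ass} holds for the coefficients $\xi_i$ and for
gaussian coefficients. Then \eqref{eqn:main} holds for every fixed $k$.
\end{theorem}

For $x\in[0,\lambda]$, let $n(x,r)$ be the number of zeros of $H$ in the disc
$|z-x|\le r$, counted with multiplicity. Put $B:=A+1$ and
$$M(x):=\max_{|z-x|\le R}|H(z)|\,e^{-B|z-x|}.$$

\begin{lemma}[Jensen's bound]\label{lem:jensen}
For each $x\in[0,\lambda]$ we have $\E M(x)^2\ll1$. If $H(x)\ne0$, then
\begin{enumerate}[(a)]
\item $n(x,r)\le3Br+\log\big(M(x)/|H(x)|\big)$ for $0<r\le R/3$;
\item $n(x,r)\le1$ whenever $0<r<1/2$ and $|H(x)|>4e^{B/2}r^2M(x)$.
\end{enumerate}
\end{lemma}

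\begin{proof}
The value $|H(z)|^2$ is at most the mean of $|H|^2$ over the disc of radius
$1/2$ about $z$. Therefore, integrating with respect to area,
$$M(x)^2\ll\int_{|w-x|\le2R}|H(w)|^2e^{-2B|w-x|}\,dw .$$
By \eqref{eqn:f}, $\E|H(w)|^2=\sum_i|f_i(w)|^2\le2e^{2A|w-x|}$. Thus
$\E M(x)^2\ll\int_\C e^{-2|w|}\,dw\ll1$.

For $0<r<s\le R$, Jensen's formula gives
$$n(x,r)\log\frac sr\le\log\frac{\max_{|z-x|=s}|H(z)|}{|H(x)|}
\le Bs+\log\frac{M(x)}{|H(x)|}.$$
Take $s=3r$ for (a) and $s=1/2$ for (b).
\end{proof}

\begin{lemma}[Lindeberg's method]\label{lem:lindeberg}
Let $Q>0$ and $D\ge1$. Let $\Phi:\R^N\to\R$ be a bounded smooth function with
$|\partial_i^p\Phi|\le Q(D/\sqrt N)^p$ for all $i$ and $p=1,2,3$. Then
$$\big|\E\Phi(\xi_1,\dots,\xi_N)-\E_\Bg\Phi(\xi_1,\dots,\xi_N)\big|
\ll QD^3\Lambda .$$
\end{lemma}

\begin{proof}
Replace the coordinates by gaussians one at a time. As a function of the $i$th
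coordinate $y$, the function $\Phi$ differs from its second order Taylor
polynomial at $y=0$ by at most $QD^3N^{-1}\min(y^2,N^{-1/2}|y|^3)$. The
expectation of that polynomial does not change when $\xi_i$ is replaced, since
the first two moments agree. So each of the $N$ steps costs
$O(QD^3\Lambda/N)$.
\end{proof}

\section{Proof of Theorem \ref{thm:compare}: from zeros to sign changes}
\label{sec:proof}

Summing Assumption \ref{ass} over the blocks with Minkowski's inequality gives
\begin{equation}\label{eqn:crude}
\E\CZ^p\ll\lambda^p\quad\text{and}\quad\E_\Bg\CZ^p\ll\lambda^p
\qquad\text{for each fixed }p\ge1 .
\end{equation}
Put $\eta:=\Lambda^{1/22}$. If $\eta>1/2$, then \eqref{eqn:main} follows from
\eqref{eqn:crude}. We therefore assume $\eta\le1/2$.

\subsection{Good and bad points} Divide all blocks into closed \emph{cells} of a
common length $\delta\in[\eta^3/2,\eta^3]$. Denote the cells by
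$[x_{j-1},x_j]$. There are at most $2\lambda\eta^{-3}$ of them. A point $x$ is
\emph{good} if
$$|H(x)|>\eta^4\qquad\text{and}\qquad M(x)\le\tfrac14e^{-B/2}\eta^{-2},$$
and \emph{bad} otherwise. A cell is good if both its endpoints are good, and
bad otherwise. By Lemma \ref{lem:jensen}, every good point $x$ satisfies
\begin{equation}\label{eqn:good}
n(x,\delta)\le1\qquad\text{and}\qquad
n(x,r)\le3Br+6\log(1/\eta)\quad(0<r\le R/3).
\end{equation}

Bad points are rare. For gaussian coefficients $H(x)$ is a standard gaussian,
by \eqref{eqn:f}. Lemma \ref{lem:lindeberg}, applied to $\chi(H(x)/\eta^4)$
with $D=\eta^{-4}$, gives
$$\P\big(|H(x)|\le\eta^4\big)\le\P_\Bg\big(|H(x)|\le2\eta^4\big)
+O(\eta^{-12}\Lambda)\ll\eta^4 .$$
Since $\E M(x)^2\ll1$, the condition on $M(x)$ also fails with probability
$O(\eta^4)$. Hence
\begin{equation}\label{eqn:bad}
\P(x\text{ is bad})\ll\eta^4\quad\text{and}\quad
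\P_\Bg(x\text{ is bad})\ll\eta^4\qquad\text{for all }x\in[0,\lambda].
\end{equation}

\subsection{Counting the zeros} Fix a smooth odd function $\sigma:\R\to[-1,1]$
with $\sigma(u)=1$ for $u\ge1$. We count sign changes smoothly by
$$S:=\sum_jS_j,\qquad S_j:=\frac12\Big(1-\sigma\big(H(x_{j-1})/\eta^4\big)\,
\sigma\big(H(x_j)/\eta^4\big)\Big)\in[0,1].$$
The following lemma is the key step.

\begin{lemma}\label{lem:key}
We have $\E|\CZ-S|\ll\lambda\eta\log(1/\eta)$, and the same bound holds for
$\E_\Bg|\CZ-S|$.
\end{lemma}

\begin{proof}
Let $W$ be the number of bad cells, and let $U$ be their union. By
\eqref{eqn:good}, a good cell contains at most one zero counted with
multiplicity, and $H$ does not vanish at its endpoints. So it contains one zero
if $H$ has opposite signs at the endpoints, and none otherwise. In both cases
the number of zeros equals $S_j$. It follows that
$$-W\le\CZ-S\le\CZ(U).$$

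Consider a block whose left endpoint is good, and a maximal run of $\ell\ge1$
consecutive bad cells within this block. The left endpoint $x$ of the run is
good, because it is either the left endpoint of the block or an endpoint of a
good cell. Also $\ell\delta\le R/3$. By \eqref{eqn:good}, the number of zeros
in the run is at most
$$n(x,\ell\delta)\le3B\ell\delta+6\log(1/\eta)\ll\ell\log(1/\eta).$$
We sum this over all such runs. In the remaining blocks we simply count all the
zeros. This gives the deterministic inequality
$$|\CZ-S|\ll W\log(1/\eta)
+\sum_J\CZ(J)\,\mathbf 1_{\{\text{the left endpoint of $J$ is bad}\}}.$$

By \eqref{eqn:bad}, $\E W\ll\lambda\eta^{-3}\cdot\eta^4=\lambda\eta$. By the
Cauchy--Schwarz inequality, Assumption \ref{ass} and \eqref{eqn:bad}, each of
the $O(\lambda/R)$ terms of the last sum has expectation $O(R\eta^2)$. The same
estimates hold for gaussian coefficients.
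\end{proof}

\subsection{Comparing the moments} Put $T:=\eta^{-1/(2k)}$ and
$\phi(y):=y^k\chi(y/T)$. Then $\phi$ and its first three derivatives are
$O(T^k)=O(\eta^{-1/2})$. For $y\ge0$ we have
$0\le y^k-\phi(y)\le y^{2k}/T^k$. So \eqref{eqn:crude} and Lemma \ref{lem:key}
give
\begin{equation}\label{eqn:reduce}
\begin{aligned}
\big|\E(\CZ/\lambda)^k-\E\phi(S/\lambda)\big|
&\ll T^{-k}\,\E(\CZ/\lambda)^{2k}+T^k\,\E|\CZ-S|/\lambda\\
&\ll\eta^{1/2}\log(1/\eta),
\end{aligned}
\end{equation}
and likewise with $\E_\Bg$ in place of $\E$.

Now regard $S$ as a function of $(\xi_1,\dots,\xi_N)$. We have
$|\partial_iH(x_j)|=|f_i(x_j)|\le\sqrt{2/N}$, and $S$ has
$O(\lambda\eta^{-3})$ terms. Hence
$$|\partial_i^p(S/\lambda)|\ll\eta^{-3}\big(\eta^{-4}/\sqrt N\big)^p
\le\big(\eta^{-7}/\sqrt N\big)^p,\qquad p=1,2,3 .$$
By the chain rule, Lemma \ref{lem:lindeberg} applies to $\Phi=\phi(S/\lambda)$
with $Q=O(\eta^{-1/2})$ and $D=\eta^{-7}$. It yields
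$$\big|\E\phi(S/\lambda)-\E_\Bg\phi(S/\lambda)\big|
\ll\eta^{-1/2}\eta^{-21}\Lambda=\eta^{1/2}.$$
Combining this with \eqref{eqn:reduce}, we obtain
$$\big|\E\CZ^k-\E_\Bg\CZ^k\big|\ll\lambda^k\eta^{1/2}\log(1/\eta)
\ll\lambda^k\Lambda^{1/50}.$$
This proves Theorem \ref{thm:compare}. \qed

\section{Proof of Theorems \ref{thm:main} and \ref{thm:cont}: verification of
Assumption \ref{ass}}\label{sec:verify}

By Theorem \ref{thm:compare}, it is enough to check Assumption \ref{ass} in
each setting. The statements about the mean and the variance then follow from
the cases $k=1,2$ of \eqref{eqn:main} and Theorem \ref{thm:gauss}. A block has
length at most $R/3$, so Lemma \ref{lem:jensen}(a) gives
\begin{equation}\label{eqn:block}
\CZ(J)\le BR+\log\frac{M(x)}{|H(x)|}\qquad
\text{for any }x\in J\text{ with }H(x)\neq0 .
\end{equation}

\subsection{General distributions in $\T^2$} Here we show that $\CZ(J)\ll R$
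for \emph{every} choice of the coefficients. This covers the gaussian case as
well, and it proves Theorem \ref{thm:BR}. The next lemma and its proof are due
to Bourgain and Rudnick \cite{BR1}.

\begin{lemma}\label{lem:BR}
Let $\gamma$ be as in Theorem \ref{thm:main}, and let $I\subset[0,1]$ be a
fixed interval of positive length. For all large $m$ and all complex numbers
$a_\mu$,
$$\frac1{|I|}\int_I\Big|\sum_{\mu\in\CE_\lambda}a_\mu
e^{2\pi i\langle\mu,\gamma(t)\rangle}\Big|^2dt\gg\sum_{\mu}|a_\mu|^2 .$$
\end{lemma}

\begin{proof}
Let $\omega(v):=|I|^{-1}\int_Ie^{2\pi i\langle v,\gamma(t)\rangle}dt$. Since
the curvature never vanishes, van der Corput's lemma \cite[Chapter VIII]{St}
gives $|\omega(v)|\ll\|v\|^{-1/2}$. Also $|\omega(v)|<1$ for $v\ne0$, because
$\langle v,\gamma\rangle$ is not constant on $I$. So there is $c_0>0$ with
$|\omega(v)|\le1-c_0$ for all nonzero $v\in\Z^2$.

Three distinct points of $\CE_\lambda$ form a triangle of area at least $1/2$
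and circumradius $\sqrt m$. The product of its sides is therefore at least
$2\sqrt m$. It follows that each $\mu\in\CE_\lambda$ has at most one other
point of $\CE_\lambda$ at distance less than $m^{1/6}$ (Jarn\'ik's
observation). Since $N\le m^{o(1)}$ by the divisor bound, for large $m$ we get
$$\sum_{\nu\in\CE_\lambda\setminus\{\mu\}}|\omega(\mu-\nu)|
\le1-c_0+O(Nm^{-1/12})\le1-c_0/2 .$$
The mean square in the lemma equals
$\sum_{\mu,\nu}a_\mu\bar a_\nu\,\omega(\mu-\nu)$. By the inequality
$2|a_\mu a_\nu|\le|a_\mu|^2+|a_\nu|^2$, it is at least
$(c_0/2)\sum_\mu|a_\mu|^2$.
\end{proof}

Let $\xi=(\xi_1,\dots,\xi_N)$. If $\xi=0$, then $\CZ(J)=0$, so assume
$\xi\neq0$. As $\rho$ is constant, the sets $I=J/\lambda$ are finitely many
fixed intervals. Apply Lemma \ref{lem:BR} with $a_\mu=\eps_\mu/\sqrt{2N}$, for
which $\sum_\mu|a_\mu|^2=\|\xi\|^2/N$. It gives a point $x\in J$ with
$|H(x)|\gg\|\xi\|/\sqrt N$. On the other hand, $M(x)\le\sqrt2\,\|\xi\|$ by
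\eqref{eqn:f} and the Cauchy--Schwarz inequality. Now \eqref{eqn:block} gives
$$\CZ(J)\le BR+\tfrac12\log N+O(1)\ll R,$$
since $R=\rho\lambda/2\gg\lambda$. This proves Theorem \ref{thm:main}. \qed

\subsection{Bounded densities in $\T^d$} We use the following known fact
\cite[Theorem 1.2]{RV}, which comes from results of Rogozin and Ball. If the
$\xi_i$ are independent with densities at most $K$, and $\sum_ia_i^2=1$, then
$\sum_ia_i\xi_i$ has density at most $\sqrt2K$. (For a fixed curve we have
$R\gg\lambda$, and the trivial bound $K\sqrt N$, obtained by conditioning on
all but one coefficient, would suffice.)

Let $x$ be the left endpoint of $J$. By \eqref{eqn:f} and this fact, $H(x)$ has
a bounded density, so every fixed moment of $\log_+(1/|H(x)|)$ is $O(1)$. Every
fixed moment of $\log_+M(x)$ is $O(1)$ too, because $\E M(x)^2\ll1$. As
$R\ge1/2$, Assumption \ref{ass} follows from \eqref{eqn:block}. Gaussian
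coefficients are a special case. This proves Theorem \ref{thm:cont}. \qed

\section{Proof of Proposition \ref{prop:tail}: the effect of one large
coefficient}\label{sec:tail}

Let $\gamma$ be a circular arc of length one whose tangent direction turns from
the angle $\pi/12$ to the angle $\pi/6$. By the symmetries of $\Z^2$, at least
$N/8$ points $\mu\in\CE_\lambda$ have argument in $[0,\pi/4]$. Fix such a
$\mu$, and let $\xi_i=\eps_{1,\mu}$ be the coefficient of the corresponding
cosine $f_i$. Distinct choices of $\mu$ give distinct indices $i$.

The angle between $\mu$ and $\gamma'(t)$ is at most $\pi/6$. So the phase
$2\pi\langle\mu,\gamma(t)\rangle$ increases by at least $\pi\sqrt{3m}$ along
the arc. Hence there are points $y_1<\dots<y_q$ in $[0,\lambda]$, with
$q\ge\sqrt{3m}-1$, at which $f_i$ takes the values $\pm\sqrt{2/N}$ alternately.

Put $H_i:=H-\xi_if_i$. Since $\E H_i(y_l)^2\le1$, we have
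$\P(|H_i(y_l)|\ge20)\le1/400$. Let $G_i$ be the event that
\begin{itemize}
\item $|H_i(y_l)|\ge20$ for at most $q/40$ indices $l$, and
\item $|\xi_j|\le20\sqrt N$ for all $j\ne i$.
\end{itemize}
This event is independent of $\xi_i$. By Markov's inequality,
$\P(G_i)\ge1-\frac1{10}-\frac1{400}\ge\frac45$.

Suppose that $G_i$ holds and $|\xi_i|>20\sqrt N$. Then $H(y_l)$ has the sign of
$\xi_if_i(y_l)$ for all but at most $q/40$ indices $l$. Each exceptional index
destroys at most two sign changes, so for large $m$
$$\CZ\ge q-1-q/20\ge1.6\sqrt m .$$
The events $G_i\cap\{|\xi_i|>20\sqrt N\}$ are disjoint for different $i$.
Therefore
$$\P\big(\CZ\ge1.6\sqrt m\big)\ge\frac N{10}\,\P\big(|\xi|>20\sqrt N\big).$$
Since $1.6>\sqrt2$, the proposition follows. \qed

\end{document}
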